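# Concentration of Tyler's and Maronna's weights by comparison

Claude

*Autonomous unpublished manuscript*

**Abstract.** Romanov, Kur and Nadler proved that the weights of Tyler's and Maronna's M-estimators, and of their regularized versions, concentrate around deterministic values. We give a short proof of all four theorems. For the hardest case, Tyler's estimator, we sort the weights and compare them with weight vectors that take only two values. This replaces the inverse-function argument and also gives a stronger probability bound.

## 1. The theorem

Let $y_1,\dots,y_n$ be independent copies of $y\in\mathbb R^p$, where $\mathbb Ey=0$ and $\mathbb Eyy^\top=I$. For $\Sigma\succ0$ put

$$
x_i=\Sigma^{1/2}y_i,\quad \gamma=\frac pn,\quad \tau_p=\frac{\operatorname{tr}\Sigma}{p},\quad S=\frac1n\sum_j x_jx_j^\top,\quad S_{-i}=S-\frac1n x_ix_i^\top .
$$

As in [1], we assume one of the following.

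- **[SG]** The coordinates of $y$ are independent, are sub-Gaussian with constant $K$, and have densities bounded by $C_0$.
- **[CCP]** Every convex 1-Lipschitz $f$ satisfies $\Pr(|f(y)-\mathbb Ef(y)|\ge s)\le2e^{-(s/2K)^2}$. Also, $\Pr(|\langle y,v\rangle-a|\le s)\le C_0s$ for all unit $v$, real $a$ and $s\ge0$.
- **[LC]** The vector $y$ is log-concave.

Let $\Psi_p\in(0,1]$ be, up to a universal factor, the Cheeger constant of the class of isotropic log-concave laws on $\mathbb R^p$. Define

$$
r(\varepsilon)=n\varepsilon^2\ \text{ under [SG] or [CCP]},\qquad r(\varepsilon)=\Psi_p\sqrt n\,\varepsilon\ \text{ under [LC]}.
$$

Each estimator is a positive definite solution of

$$
\hat\Sigma=\frac1{1+\alpha}\Big(\frac1n\sum_i w_ix_ix_i^\top+\alpha I\Big),\qquad w_i=u\Big(\frac1p x_i^\top\hat\Sigma^{-1}x_i\Big). \tag{1}
$$

Write $\phi(d)=d\,u(d)$. A *Maronna function* is a continuous non-increasing $u:[0,\infty)\to(0,\infty)$ for which $\phi$ is non-decreasing and bounded. The four cases are:

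- **TE (Tyler).** Here $\alpha=0$, $\gamma<1$ and $u(d)=1/d$, and we impose $\operatorname{tr}\hat\Sigma=p$.
- **ME (Maronna).** Here $\alpha=0$, $\gamma<1$ and $u$ is a Maronna function. There is $d^*$ with $\phi(d^*)=1$, near which $\phi$ is strictly increasing and $|\phi(d)-1|\ge c_u|d-d^*|$ for some $c_u>0$.
- **MRE (regularized Maronna).** Here $\alpha>0$, $u$ is a Maronna function, $\|\Sigma\|\le s_{\max}$ and $\tau_p\ge\tau>0$.
- **TRE (regularized Tyler).** Here $\alpha>\max\{0,\gamma-1\}$, $u(d)=1/d$, $\|\Sigma\|\le s_{\max}$, $\tau_p\ge\tau>0$ and $p^{-1}\operatorname{tr}\Sigma^{-1}\le\underline\tau$.

In the last two cases, define

$$
Q(d)=\frac1p\mathbb E\operatorname{tr}\Sigma\big(\phi(d)S_{-n}+\alpha dI\big)^{-1},\qquad F(d)=\frac{(1+\alpha)Q(d)}{1+\gamma\phi(d)Q(d)} .
$$

This is the definition used in the proofs of [1]. The display in its Section 2 omits the factor $1/n$ in $S_{-n}$.

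Constants may depend on $\gamma,K,C_0$, on the fixed function $u$, and on whichever of $\alpha,s_{\max},\tau,\underline\tau$ occur in the case considered.

**Theorem.** *For MRE and TRE, the equation $F(d^*)=1$ has a unique solution, which lies between two positive constants. In all four cases there are constants $c,C,\varepsilon_0>0$ such that, for $0<\varepsilon<\varepsilon_0$, with probability at least*

$$
1-Cn^2e^{-c\,r(\varepsilon)}
$$

*the estimator exists, is unique, and satisfies*

$$
\max_i|\tau_pw_i-1|\le\varepsilon\quad\text{(TE)},\qquad\max_i|w_i-u(d^*)|\le\varepsilon\quad\text{(ME, MRE, TRE)}.
$$

For ME, $u(d^*)=1/\phi^{-1}(1)$. Thus the theorem contains Theorems 1–4 of [1].

## 2. Previous results and what is new

Asymptotic results for ME and MRE are due to Couillet, Pascal and Silverstein [2] and Auguin et al. [3]. Zhang, Cheng and Singer [4] stated the failure bound $Cne^{-cn\varepsilon^2}$ for TE with Gaussian data, but [1] found a gap in their proof. Goes, Lerman and Nadler [5] treated TRE for elliptical data, and Louart and Couillet [6] treated regularized estimators under concentration hypotheses. Franks and Moitra [7] and Lau and Ramachandran [8] bounded the estimation error of TE by expansion methods, for elliptical data with $n/p$ sufficiently large.

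The best result I know in the present generality is that of Romanov, Kur and Nadler [1]. It is the theorem above, except that for TE it has the smaller exponents

$$
\min\{n\varepsilon^2,n^{1/2}\}\qquad\text{and}\qquad\Psi_p\min\{\sqrt n\,\varepsilon,n^{1/4}\}
$$

in place of $r(\varepsilon)$. I know of no later simplification, although I could not search the literature.

The contributions here are the following.

1. **A two-valued comparison for TE.** It replaces the variational formulation, the bound on the inverse Hessian, the Lipschitz bound on the Hessian, and the quantitative inverse function theorem used in [1, 4].
2. **A stronger bound for TE.** One exact identity replaces the approximate decoupling over blocks of size $\sqrt n$ in [1]. This removes the terms $n^{1/2}$ and $n^{1/4}$. Since $\min\{1,a\}\le\sqrt a$, it also recovers the bound stated in [4].
3. **Shorter supporting arguments.** Concentration of the leverage scores follows from their summing to $p$, with no Stieltjes-transform analysis. The equation $F=1$ is handled by Jensen and Cauchy–Schwarz, with no case split on $\gamma$.

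Several ideas are borrowed. Lemma 3 is the monotonicity argument of [1, 2], which goes back to Yates [9]. The net argument and the use of leave-one-out and trace identities are standard in random matrix theory. Using small-ball estimates to beat a union bound over all subsets is familiar from Rudelson and Vershynin's no-gaps delocalization [10].

## 3. Standard tools

Call an event *likely* if it fails with probability at most $Cn^2e^{-cr(\varepsilon)}$. Throughout, $\varepsilon$ is below a small constant. By rescaling $\varepsilon$, it suffices to prove the theorem with error $C\varepsilon$. In probability estimates we may assume that $n$ is large and $\varepsilon\ge1/n$, since otherwise $r(\varepsilon)$ is bounded and the claim is trivial.

**(S) Small balls.** There is a constant $b$ such that $\Pr(|\langle y,v\rangle|\le s)\le bs$ for all unit $v$ and $s\ge0$.

This is assumed in [CCP]. The density of $\langle y,v\rangle$ is at most $\sqrt2C_0$ under [SG] by [11, Theorem 1.2], and at most $1$ under [LC] by [12, Lemma 5.5]. In particular, almost surely any $p$ or fewer samples are linearly independent. We assume this from now on.

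**(N) Operator norm.** If $\gamma<1$, there is a constant $L\ge1$ such that $\|\sum_jy_jy_j^\top\|\le L^2n$ is likely.

The failure probability is at most $2e^{-cn}$ for sub-Gaussian vectors [13, Theorem 5.39], which covers [SG] and [CCP]. It is at most $Ce^{-c\sqrt p}$ under [LC] by [14].

**(Q) Quadratic forms.** For fixed $M\succeq0$,

$$
\Pr\big(|y^\top My-\operatorname{tr}M|>\varepsilon p\|M\|\big)\le Ce^{-cr(\varepsilon)} .
$$

To see this, take $\|M\|=1$ and put $Z=|M^{1/2}y|$ and $z=(\mathbb EZ^2)^{1/2}=\sqrt{\operatorname{tr}M}\le\sqrt p$. For independent sub-Gaussian coordinates, $\Pr(|Z-z|>s)\le2e^{-cs^2}$ by [15, Theorem 2.1].

In the other two cases we use that $Z$ is a convex 1-Lipschitz function of $y$. Its tail about $\mathbb EZ$ is at most $2e^{-cs^2}$ under [CCP]. Under [LC] it is at most $Ce^{-c\Psi_ps}$, by the Lipschitz concentration that follows from a Cheeger inequality [16]. Since $|z-\mathbb EZ|\le\sqrt{\operatorname{Var}Z}$, the same tails hold about $z$, with different constants.

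Finally, $|Z-z|\le\varepsilon\sqrt p/3$ implies $|Z^2-z^2|\le\varepsilon p$.

**(R) Rank-one updates.** Let $B\succ0$, $M\succeq0$ and $q=v^\top B^{-1}v$. Then

$$
v^\top(B+vv^\top)^{-1}v=\frac q{1+q},\qquad 0\le\operatorname{tr}M\big(B^{-1}-(B+vv^\top)^{-1}\big)\le\|M\|\,\|B^{-1}\|.
$$

Both follow from the Sherman–Morrison formula. For the second, the difference of the inverses has rank at most one and lies between $0$ and $B^{-1}$.

## 4. Tyler's estimator

Assume $\gamma<1$. For $J\subseteq[n]$, let $Y_J$ be the matrix with rows $y_j^\top$, $j\in J$. Put

$$
A_J=Y_J^\top Y_J,\qquad A=A_{[n]},\qquad \ell_i=y_i^\top A^{-1}y_i,\qquad m=\lfloor(n-p)/2\rfloor .
$$

Then $(1-\gamma)n/3\le m\le n/2$ and $n-m\ge p+m$.

**Lemma 1.** *There is a constant $t>0$ for which the following is likely. We have $\|A\|\le L^2n$, and for every $J$ of size $m$ and every $i\notin J$, the matrix $B=A_{J^c}$ satisfies*

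$$
\text{(a)}\quad B\succeq\tfrac14t^2nI,\qquad\qquad\text{(b)}\quad|Y_JB^{-1}y_i|\ge t\sqrt n\,|B^{-1}y_i|.
$$

*Proof.* Let $0<t\le\min\{1,1/b\}$. For a fixed unit vector $v$, (S) gives

$$
\mathbb Ee^{-\langle y,v\rangle^2/t^2}=\int_0^\infty2se^{-s^2}\Pr(|\langle y,v\rangle|\le ts)\,ds\le bt .
$$

By independence and Markov's inequality, for every $T\subseteq[n]$,

$$
\Pr\big(|Y_Tv|\le t\sqrt n\big)\le e^n(bt)^{|T|}. \tag{2}
$$

Fix a $t/(2L)$-net of the unit sphere with at most $(5L/t)^p$ points. For each $J$ of size $m$, apply (2) in two ways:

- with $T=J^c$ and $v$ in the net;
- with $T=J$ and $v=B^{-1}y_i/|B^{-1}y_i|$ for $i\notin J$. This vector depends only on samples outside $J$, so we may condition on it.

The probability that any of these events occurs is at most

$$
(2e)^n\big[(5L/t)^p(bt)^{p+m}+n(bt)^m\big]\le C^n(bt)^m,
$$

where $C$ does not depend on $t$. Since $m\ge(1-\gamma)n/3$, a small constant $t$ makes this at most $e^{-n}$.

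Suppose that none of them occurs and that the bound in (N) holds. Then (b) holds. Approximating any unit $v$ by a net point gives $|Y_{J^c}v|\ge t\sqrt n-\frac t{2L}L\sqrt n=\frac t2\sqrt n$, which is (a). ∎

**Lemma 2.** *For a constant $C_1$, it is likely that $\max_i|\ell_i-\gamma|\le C_1\varepsilon$.*

*Proof.* Put $A_{-i}=A-y_iy_i^\top$ and $q_i=y_i^\top A_{-i}^{-1}y_i$. Lemma 1(a), with any $J$ containing $i$, gives $\|A_{-i}^{-1}\|\le C/n$. Apply (Q) conditionally on $A_{-i}$, and then (R). It is likely that, for all $i$,

$$
|q_i-\operatorname{tr}A^{-1}|\le(\varepsilon p+1)\|A_{-i}^{-1}\|\le C\varepsilon .
$$

Hence the numbers $\ell_i=q_i/(1+q_i)$ are within $2C\varepsilon$ of one another. Their average is $\operatorname{tr}(A^{-1}A)/n=\gamma$. ∎

### Proof of the theorem for TE

Kent and Tyler [17] proved that the estimator exists uniquely if the samples are nonzero and each subspace of dimension $1\le k<p$ contains fewer than $nk/p$ of them. This holds here, because such a subspace contains at most $k$ samples. Substituting $x_i=\Sigma^{1/2}y_i$ in (1) gives

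$$
y_i^\top\Big(\sum_j\frac{w_j}{w_i}\,y_jy_j^\top\Big)^{-1}y_i=\gamma\qquad\text{for all }i. \tag{3}
$$

We work on the events of Lemmas 1 and 2.

**Step 1: two-valued weights.** For $|J|=m$, $i\notin J$ and $s\ge0$, define

$$
f_{i,J}(s)=y_i^\top(A_{J^c}+sA_J)^{-1}y_i .
$$

This function is non-increasing, and $f_{i,J}(1)=\ell_i$. We claim that $f_{i,J}'\le-\kappa$ on $[0,2]$, for a constant $\kappa>0$.

Put $B=A_{J^c}$ and $v=(B+sA_J)^{-1}y_i$, so that $f_{i,J}'(s)=-|Y_Jv|^2$. Multiplying $(B+sY_J^\top Y_J)v=y_i$ by $Y_JB^{-1}$ gives

$$
(I+sY_JB^{-1}Y_J^\top)\,Y_Jv=Y_JB^{-1}y_i .
$$

By Lemma 1(a), the matrix in parentheses has norm at most $D=1+8L^2/t^2$. Using Lemma 1(b), and then $B\preceq A\preceq L^2nI$, we obtain

$$
D^2|Y_Jv|^2\ \ge\ t^2n\,y_i^\top B^{-2}y_i\ \ge\ \frac{t^2}{L^2}\,y_i^\top B^{-1}y_i\ \ge\ \frac{t^2}{L^2}\,\ell_i .
$$

Since $\ell_i\ge\gamma/2$, the claim follows.

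Set $\delta=2C_1\varepsilon/\kappa$, which is below $1/2$ for small $\varepsilon$. The claim and Lemma 2 give

$$
f_{i,J}(1+\delta)<\gamma<f_{i,J}(1-\delta)\qquad\text{whenever }|J|=m,\ i\notin J. \tag{4}
$$

**Step 2: sorting the weights.** Since (4) holds for all pairs $(i,J)$ at once, we may relabel the samples so that $w_1\le\dots\le w_n$. Let $J_-$ consist of the first $m$ indices and $J_+$ of the last $m$. These sets are disjoint.

The ratios $w_j/w_1$ are at least $1$ everywhere and at least $w_m/w_1$ on $J_+$. The ratios $w_j/w_n$ are at most $1$ everywhere and at most $w_m/w_n$ on $J_-$. Matrix inversion reverses order, so (3) for $i=1$ and $i=n$ gives

$$
\gamma\le f_{1,J_+}(w_m/w_1),\qquad\gamma\ge f_{n,J_-}(w_m/w_n).
$$

By (4) and monotonicity, $w_m/w_1<1+\delta$ and $w_m/w_n>1-\delta$. Therefore

$$
\frac{\max_iw_i}{\min_iw_i}<\frac{1+\delta}{1-\delta}\le1+C\varepsilon. \tag{5}
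$$

**Step 3: the scale.** Return to the original labels. The constraint $\operatorname{tr}\hat\Sigma=p$ reads $\frac1n\sum_iw_i|x_i|^2=p$, so

$$
\min_iw_i\le p/\operatorname{tr}S\le\max_iw_i. \tag{6}
$$

Let $e_k$ be an orthonormal eigenbasis of $\Sigma$, with eigenvalues $\sigma_k$. Then

$$
\operatorname{tr}S=\sum_k\sigma_k\cdot\frac1n\sum_i\langle y_i,e_k\rangle^2 .
$$

Let $W$ be one of the $n$ cyclic intervals of length $p$ in $[n]$. The vector $(\langle y_i,e_k\rangle)_{i\in W}\in\mathbb R^p$ is centered and isotropic. It has independent sub-Gaussian coordinates under [SG] or [CCP], and it is log-concave under [LC].

By (Q) with $M=I$, it is likely that all $np$ averages $p^{-1}\sum_{i\in W}\langle y_i,e_k\rangle^2$ lie within $\varepsilon$ of $1$. Averaging over $W$ and summing over $k$ gives $|\operatorname{tr}S-p\tau_p|\le\varepsilon p\tau_p$. Together with (5) and (6), this proves $\max_i|\tau_pw_i-1|\le C\varepsilon$. ∎

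## 5. The other three estimators

Here comparison with constant weights suffices. For $d>0$, define the non-increasing functions

$$
F_i(d)=\frac{1+\alpha}p\,x_i^\top\big(\phi(d)S+\alpha dI\big)^{-1}x_i .
$$

**Lemma 3.** *Suppose that $0<d_-<d_+$ and $F_i(d_-)>1>F_i(d_+)$ for all $i$. If $\alpha=0$, suppose also that $S\succ0$ and that $\phi$ is strictly increasing on $[d_-,d_+]$. Then (1) has exactly one solution, and its weights are $u(d_i)$ with $d_i\in(d_-,d_+)$.*

*Proof.* For $\mathbf d\in(0,\infty)^n$ put

$$
M(\mathbf d)=\frac1n\sum_ju(d_j)x_jx_j^\top+\alpha I,\qquad h_i(\mathbf d)=\frac{1+\alpha}p\,x_i^\top M(\mathbf d)^{-1}x_i .
$$

Solutions of (1) correspond to fixed points of $h$. The map $h$ is continuous and order-preserving, and $h_i(d\mathbf 1)=dF_i(d)$. So it maps $[d_-,d_+]^n$ into itself, and Brouwer's theorem gives a fixed point.

If $d_i$ is the largest coordinate of any fixed point, then $d_i\le h_i(d_i\mathbf 1)=d_iF_i(d_i)$. Hence $d_i<d_+$. Likewise, the smallest coordinate exceeds $d_-$.

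Suppose that $\mathbf d\ne\mathbf d'$ are fixed points, named so that $\lambda=\max_jd_j/d_j'>1$. Then

$$
\lambda M(\lambda\mathbf d')-M(\mathbf d')=\frac1n\sum_j\frac{\phi(\lambda d_j')-\phi(d_j')}{d_j'}x_jx_j^\top+(\lambda-1)\alpha I\succ0 .
$$

Thus $d_i\le h_i(\lambda\mathbf d')<\lambda h_i(\mathbf d')=\lambda d_i'$ for all $i$, contradicting the choice of $\lambda$. ∎

By the monotonicity of $u$ and $\phi$, the ratio $u(d)/u(d^*)$ lies between $1$ and $d^*/d$. So if $d^*$ is bounded below by a positive constant, $|d-d^*|\le C\varepsilon$ implies $|u(d)-u(d^*)|\le C'\varepsilon$. It therefore remains to locate $d^*$ and to show that the hypothesis of Lemma 3 is likely with $d_\pm=d^*\pm C\varepsilon$.

### Proof of the theorem for ME

Here $F_i(d)=\ell_i/(\gamma\phi(d))$. Take $d_\pm=d^*\pm2C_1\varepsilon/(\gamma c_u)$. On the event of Lemma 2, we have $\gamma\phi(d_-)<\ell_i<\gamma\phi(d_+)$ for all $i$. So Lemma 3 applies. ∎

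### Proof of the theorem for MRE and TRE

Put $R_i=(\phi(d)S_{-i}+\alpha dI)^{-1}$ and $Q_i(d)=p^{-1}x_i^\top R_ix_i$, so that $\mathbb EQ_i=Q$. By (R) and the definition of $F$,

$$
H_i:=\frac{1+\alpha}{F_i}=\frac1{Q_i}+\gamma\phi,\qquad H:=\frac{1+\alpha}F=\frac1Q+\gamma\phi. \tag{7}
$$

Convexity of matrix inversion and $\mathbb ES_{-n}\preceq s_{\max}I$ give

$$
Q(d)\ge\frac{\tau}{\phi(d)s_{\max}+\alpha d}. \tag{8}
$$

Steps 1 and 2 below hold for every $n$.

**Step 1: the slope of $H$.** Fix $a\ge0$, and let $G=(aS_{-n}+zI)^{-1}$ and $g(z)=p^{-1}\mathbb E\operatorname{tr}\Sigma G$ for $z>0$. By Cauchy–Schwarz,

$$
-g'(z)=p^{-1}\mathbb E\operatorname{tr}\Sigma G^2\ge g(z)^2/\tau_p .
$$

So $(1/g)'\ge1/s_{\max}$. Since $g$ is non-increasing in $a$ and $\phi$ is non-decreasing,

$$
H(d')-H(d)\ge\alpha(d'-d)/s_{\max}\qquad(0<d<d'). \tag{9}
$$

**Step 2: the root.** The function $H$ is positive and continuous. By (9), it is strictly increasing, and $H(\overline d)\ge1+\alpha$ for $\overline d=(1+\alpha)s_{\max}/\alpha$. We show that $H(d)\ge1+\alpha$ forces $d\ge\underline d$, for a constant $\underline d>0$. It then follows that $F=1$ has a unique root $d^*$, and that $d^*\in[\underline d,\overline d]$.

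For MRE, (8) and $\phi(d)\le u(0)d$ give $H(d)\le Cd$, which suffices.

For TRE we have $\phi=1$, so $H(d)\ge1+\alpha$ gives $F(d)\le1$ and $Q(d)\le(1+\alpha-\gamma)^{-1}$. Put $R=(S+\alpha dI)^{-1}$. Since $F_i=(1+\alpha)Q_i/(1+\gamma Q_i)$ is concave in $Q_i$, Jensen's inequality yields

$$
1\ge F(d)\ge\frac1n\sum_i\mathbb EF_i(d)=\frac{1+\alpha}p\,\mathbb E\operatorname{tr}SR=(1+\alpha)\Big(1-\frac{\alpha d}p\,\mathbb E\operatorname{tr}R\Big).
$$

Rearrange, apply Cauchy–Schwarz, and use $R\preceq R_n\preceq(\alpha d)^{-1}I$:

$$
\frac1{(1+\alpha)^2}\le\Big(\frac dp\,\mathbb E\operatorname{tr}R\Big)^2\le d^2\,\frac{\mathbb E\operatorname{tr}\Sigma R}p\cdot\frac{\mathbb E\operatorname{tr}\Sigma^{-1}R}p\le\frac{d\,\underline\tau}{\alpha(1+\alpha-\gamma)} .
$$

This is the required lower bound on $d$.

**Step 3: concentration.** Fix $d\in[\underline d/2,2\overline d]$. Then $\|\Sigma^{1/2}R_i\Sigma^{1/2}\|\le s_{\max}/(\alpha d)\le C$. By (Q), applied conditionally on $R_i$, it is likely that

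$$
|Q_i(d)-p^{-1}\operatorname{tr}\Sigma R_i|\le C\varepsilon\qquad\text{for all }i.
$$

By (R), changing one sample changes $p^{-1}\operatorname{tr}\Sigma R_i$ by at most $C/p$. McDiarmid's bounded differences inequality gives

$$
\Pr\big(|p^{-1}\operatorname{tr}\Sigma R_i-Q(d)|>\varepsilon\big)\le2e^{-cn\varepsilon^2}\le Ce^{-cr(\varepsilon)},
$$

where we used $n\varepsilon^2\ge r(\varepsilon)-1$. Also $Q(d)\ge c$ by (8). So by (7) it is likely that $\max_i|H_i(d)-H(d)|\le C_2\varepsilon$, with constants independent of $d$.

Apply this at the two points $d_\pm=d^*\pm2C_2s_{\max}\varepsilon/\alpha$. By (9),

$$
H_i(d_-)<1+\alpha<H_i(d_+)\qquad\text{for all }i.
$$

Equivalently, $F_i(d_-)>1>F_i(d_+)$, and Lemma 3 completes the proof. ∎

## References

Bibliographic details are given from memory.

1. E. Romanov, G. Kur, B. Nadler, *Tyler's and Maronna's M-estimators: non-asymptotic concentration results*, arXiv:2206.10167; J. Multivariate Anal. (2023).
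2. R. Couillet, F. Pascal, J. Silverstein, *Robust estimates of covariance matrices in the large dimensional regime*, IEEE Trans. Inform. Theory (2014).
3. N. Auguin, D. Morales-Jimenez, M. McKay, R. Couillet, *Large-dimensional behavior of regularized Maronna's M-estimators of covariance matrices*, IEEE Trans. Signal Process. (2018).
4. T. Zhang, X. Cheng, A. Singer, *Marčenko–Pastur law for Tyler's M-estimator*, J. Multivariate Anal. (2016).
5. J. Goes, G. Lerman, B. Nadler, *Robust sparse covariance estimation by thresholding Tyler's M-estimator*, Ann. Statist. (2020).
6. C. Louart, R. Couillet, *A concentration of measure and random matrix approach to large-dimensional robust statistics*, Ann. Appl. Probab. (2022).
7. C. Franks, A. Moitra, *Rigorous guarantees for Tyler's M-estimator via quantum expansion*, COLT (2020).
8. L. C. Lau, A. Ramachandran, *Optimal bounds for Tyler's M-estimator for elliptical distributions*, preprint (2025).
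9. R. Yates, *A framework for uplink power control in cellular radio systems*, IEEE J. Sel. Areas Commun. (1995).
10. M. Rudelson, R. Vershynin, *No-gaps delocalization for general random matrices*, Geom. Funct. Anal. (2016).
11. M. Rudelson, R. Vershynin, *Small ball probabilities for linear images of high-dimensional distributions*, Int. Math. Res. Not. (2015).
12. L. Lovász, S. Vempala, *The geometry of logconcave functions and sampling algorithms*, Random Structures Algorithms (2007).
13. R. Vershynin, *Introduction to the non-asymptotic analysis of random matrices*, in Compressed Sensing, Cambridge Univ. Press (2012).
14. R. Adamczak, A. Litvak, A. Pajor, N. Tomczak-Jaegermann, *Sharp bounds on the rate of convergence of the empirical covariance matrix*, C. R. Math. (2011).
15. M. Rudelson, R. Vershynin, *Hanson–Wright inequality and sub-Gaussian concentration*, Electron. Commun. Probab. (2013).
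16. M. Gromov, V. Milman, *A topological application of the isoperimetric inequality*, Amer. J. Math. (1983).
17. J. Kent, D. Tyler, *Maximum likelihood estimation for the wrapped Cauchy distribution*, J. Appl. Statist. (1988).
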